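# The Bragg Line of a Dense Bose Gas at Fixed Interaction Strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Bragg scattering from a dense Bose gas measures the Fourier transform of the bare pair potential. The potential is fixed, smooth and positive definite, the density ρ is large, and all estimates are uniform in the volume. On average over momentum, the dynamic structure function is a single line at the Bogoliubov frequency. This frequency is of order ρ^{1/2}, whereas the width is O(ρ^ε) for every ε > 0. The mean line shift differs from the Bogoliubov value by O(ρ^{-1/2+ε}), and it determines the transform of the potential up to O(ρ^{-1+ε}). The third frequency moment determines the transform up to O(ρ^{-3/2+ε}) without any momentum average. The proof holds in every dimension and assumes neither condensation nor a form of the ground state. Its main step is a local energy inequality, obtained by letting particles jump out of and into a small region.

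---

Bragg spectroscopy near a Feshbach resonance has revealed line shifts that depart strongly from the contact-potential prediction [1,2]. For zero-range forces this regime has been analyzed by short-distance expansions [3]. Sarjonen, Saarela and Mazzanti [4] instead modeled it by a soft potential whose shape scales with the scattering length a. From the Jastrow Euler–Lagrange equations they concluded that correlations fade as the gas parameter grows, provided S(k) stays nonsingular. Feenberg's uniform limit [5] should then apply, and the line shift should display the bare potential.

These are statements about the dynamic structure function S(k,ω) and its moments m_j(k) = ∫ω^j S(k,ω)dω. We set ħ = 2m = 1. Then m_0 = S(k) and m_1 = k², so the mean frequency is Feynman's, ω̄_k = k²/S(k), and the line shift is ω̄_k − k². With a as the length unit, the potential V is fixed and the density ρ is the gas parameter. The uniform limit predicts

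$$S(k)\simeq k^2/E_k,\qquad E_k=\sqrt{k^4+2\rho\hat V(k)k^2},\qquad \hat V(k)=\int V(r)e^{-ik\cdot r}dr. \tag{1}$$

Existing theorems concern other limits. The Bogoliubov spectrum has been derived for mean-field and Gross–Pitaevskii systems [6,7], and for couplings of order 1/ρ in boxes whose size is restricted by the density [8]. In the thermodynamic limit, the ground state energy is known for weakly coupled dense gases and for dilute gases [9,10]. Condensation and the momentum distribution of the dilute gas are established in recent preprints [11]. Corrections to the dispersion have been computed in weak-coupling perturbation theory [12]. For fixed V and large ρ, Lieb proposed the two leading terms of the energy [13]. They were proved for the quasi-free functional in Ref. [14], with a remainder O(ρ^{-1/3}ln⁶ρ) per particle when V̂ decays exponentially. We know of no earlier theorem on the line shape in this regime.

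In this Letter we prove Eq. (1) for the exact ground state, with error bounds, and we bound the width of the line. No coupling constant is small, since ρV̂(k) diverges.

We assume that V is a real, even Schwartz function on ℝ^d with V̂ > 0. We also assume that for every ε > 0, R > 0 and multi-index α,

$$|\partial^\alpha\hat V(q+k)|\le C\,\hat V(q)^{1-\varepsilon}\qquad(q\in\mathbb R^d,\ |k|\le R). \tag{2}$$

Gaussians satisfy (2). So does the three-dimensional Pöschl–Teller core G/cosh²(μr), G > 0, used in Ref. [4]. Its transform is a positive multiple of (z cosh z − sinh z)/(z sinh²z), with z = π|q|/2μ. This function is comparable to e^{−z}, and its derivatives are O(e^{−z}).

Place N = ρΩ bosons on a torus 𝕋 of side L and volume Ω = L^d, with the periodized potential V_L. Momentum sums run over (2π/L)ℤ^d. For measures on 𝕋, write μ̂(k) = ∫e^{−ik·r}dμ and

$$(\mu',\mu)=\frac1\Omega\sum_k\overline{\hat\mu'(k)}\,\hat\mu(k),\qquad Q(\mu)=\frac1{2\Omega}\sum_k\hat V(k)|\hat\mu(k)|^2 .$$

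Let n = Σ_jδ_{r_j}, n(f) = Σ_j f(r_j) and δn = n − ρ. After subtracting the constant N[ρV̂(0) − V_L(0)]/2, the Hamiltonian is

$$H=T+Q(\delta n),\qquad T=-\sum_j\Delta_j .$$

On the full space L²(𝕋^N), its ground state Ψ is unique, positive and smooth. It is therefore symmetric and translation invariant. Let ℰ ≥ 0 be its energy and put K = H − ℰ. Then K ≥ 0 on all states, symmetric or not. With ρ_k = Σ_j e^{ik·r_j}, the measure S(k,ω)dω is the spectral measure of K in the vector N^{-1/2}ρ_kΨ.

Fix 0 < k_1 < k_2. Let 𝒮 be the set of allowed momenta with k_1 ≤ |k| ≤ k_2, and let ⟦·⟧ denote the average over 𝒮. Define the width about the Bogoliubov frequency by

$$\gamma_k^2=\frac1{S(k)}\int(\omega-E_k)^2S(k,\omega)\,d\omega .$$

Throughout, ρ is large, L ≥ ρ is arbitrary, and constants do not depend on ρ or L. **The notation A ≲ B means that A ≤ C_ε ρ^ε B for every ε > 0.**

**Theorem.** *Under these assumptions ℰ/N ≲ ρ^{-1/2}, and*

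$$\Big|\frac{m_3(k)}{m_1(k)}-E_k^2\Big|\lesssim\rho^{-1/2}\qquad\text{for every }k\in\mathcal S. \tag{3}$$

*The width, the structure function and the mean frequency obey*

$$[\![\gamma_k^2]\!]\lesssim1,\qquad \Big[\!\!\Big[\,\Big|\frac{E_kS(k)}{k^2}-1\Big|\,\Big]\!\!\Big]\lesssim\frac1\rho,\qquad [\![\,|\bar\omega_k-E_k|\,]\!]\lesssim\rho^{-1/2}. \tag{4}$$

*Consequently the line shift determines the bare potential:*

$$\Big[\!\!\Big[\,\Big|\frac{\bar\omega_k^2-k^4}{2\rho k^2}-\hat V(k)\Big|\,\Big]\!\!\Big]\lesssim\frac1\rho. \tag{5}$$

The equation of motion of ρ_k is that of an oscillator of frequency E_k, driven by a quadratic stress. We will bound the stress in a small region by the energy in that region. We need two facts about this local energy: it is small in the ground state, and it is bounded in terms of K + ρ in every state.

Below, η ∈ (0, 1/4d) is an arbitrarily small exponent, on which constants may depend. The function θ is smooth and even, takes values in [0,1], equals 1 for |k| ≤ 1, and vanishes for |k| ≥ 2.

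**Lemma 1.** *ℰ ≲ Ωρ^{1/2}.*

*Proof.* We distribute most particles uniformly and use the rest to fill in the resulting density fluctuations. As in Dyson's upper bound [15], the trial function need not be symmetric.

Put Λ = ρ^η, N_2 = ⌈Ωρ^{1/2}Λ^d⌉, M = N_2/Ω and N_1 = N − N_2. Let D have Fourier coefficients θ(k/Λ) for k ≠ 0, and zero mean. Then

$$\sup|D|+\int D^2\le C\Lambda^d,\qquad \int|\nabla D|^2\le C\Lambda^{d+2}.$$

Choose a smooth odd function τ with |τ| ≤ 1/4, 0 ≤ τ′ ≤ 1, and τ(s) = s for |s| ≤ 1/8. For positions y_1,…,y_{N_1} define

$$F(z)=\sum_jD(z-y_j),\qquad u=\tau(F/M),\qquad P(z|y)=\frac{1-u(z)+\bar u}{\Omega},$$

where ū is the spatial mean of u. Thus P is a probability density in z, and P ≥ 1/(2Ω). The normalized trial function is

$$\Omega^{-N_1/2}\prod_{i=1}^{N_2}P(z_i|y)^{1/2}.$$

In this state the y_j are independent and uniform. Given y, the z_i are independent with density P. We write 𝔼 for the expectation.

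The kinetic energy of the z particles is N_2𝔼∫|∇P|²/4P. Since 𝔼|∇F|² ≤ CρΛ^{d+2}, it is at most CΩρΛ^{d+2}/M.

Given y, the vectors ∇_{y_j}ln P(z_i|y), i = 1,…,N_2, are independent and have mean zero. The kinetic energy of the y particles is therefore

$$\frac{N_2}{4}\sum_j\mathbb E\int\frac{|\nabla_{y_j}P|^2}{P}\le\frac{N_1N_2}{2\Omega M^2}\int|\nabla D|^2\le \frac{C\Omega\rho\Lambda^{d+2}}{M}.$$

For the potential energy, put δn_1 = Σ_jδ_{y_j} − N_1/Ω. The conditional mean of δn given y is

$$(\delta n_1-F)+(F-Mu+M\bar u).$$

Fluctuations about this mean contribute at most N_2V_L(0)/2 to 𝔼Q. The first bracket has no modes with |k| ≤ Λ. Hence

$$\mathbb EQ(\delta n_1-F)\le\frac\rho2\sum_{|k|>\Lambda}\hat V(k)\le C\Omega,$$

by the rapid decay of V̂.

The second bracket is F − Mu minus its spatial mean. The function F − Mu is bounded by |F| and vanishes where |F| ≤ M/8. Rosenthal's moment inequality for independent centered variables [16] gives 𝔼F^{2l} ≤ C_l(ρΛ^d)^l. For l large enough,

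$$\mathbb E(F-Mu)^2\le C_l(\rho\Lambda^d)^lM^{2-2l}\le C_l\,\rho\Lambda^{d(2-l)}\le C_l .$$

So this bracket also contributes at most CΩ. Altogether ℰ ≤ CΩρ^{1/2}Λ^{d+2}, and η is arbitrary. ∎

We next define the local energy. Set κ = ρ^{−η}. Choose an even Schwartz function χ_0 ≥ 0, not identically zero, whose transform is supported in the unit ball. Let χ be the periodization of χ_0(κr), and let χ_y = χ(·−y).

The function χ and its first two derivatives are bounded. Its Fourier coefficients vanish for |k| > κ, and Ω^{-1}Σ|χ̂| ≤ C. The integrals of χ, χ² and χ³ are comparable to κ^{−d}. Moreover,

$$\chi+|\nabla\chi|\le C\int_{\mathbb R^d}w(y)\chi_y^2\,dy,\qquad w(y)=\frac{\kappa^d}{(1+\kappa|y|)^{d+1}} . \tag{6}$$

To see (6), note that the convolution of χ_0² with (1+|y|)^{−d−1} is at least c(1+|r|)^{−d−1}. Then rescale and periodize.

For a weight g ≥ 0, let T[g] = −Σ_j∇_j·g(r_j)∇_j. For a normalized Φ ∈ H¹(𝕋^N), define

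$$h(\Phi)=\sup_y\big\langle T[\chi_y^2]+Q(\chi_y\delta n)\big\rangle_\Phi+\kappa^{-2d}<\infty .$$

It is convenient to use a norm slightly stronger than Q. With b(q) = (1+|q|)^{−d−1} and ν = V̂ + ρ^{−2}b, put

$$\|\mu\|^2=\frac1\Omega\sum_q\nu(q)|\hat\mu(q)|^2=2Q(\mu)+\rho^{-2}B(\mu).$$

Here B(μ) is at most a constant times the squared total variation of μ. For k in any fixed ball,

$$(1+|q|)^2|\partial^\alpha\hat V(q+k)|\lesssim\nu(q),\qquad \nu(q+k)\lesssim\nu(q). \tag{7}$$

Indeed, (2) and the decay of V̂ bound the first expression by CV̂(q)^{1−2ε}. If V̂(q) ≥ ρ^{−8}, this is at most Cρ^{16ε}V̂(q). Otherwise, for ε ≤ 1/8, it is at most CV̂^{1/4}V̂^{1/2} ≤ Cρ^{−2}b(q). The second estimate follows from the first and from b(q+k) ≤ Cb(q).

We record three consequences of these definitions.

First, suppose g has Fourier coefficients supported in a fixed ball, with Ω^{-1}Σ|ĝ| ≤ C. Then (7) and the triangle inequality give

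$$\|g\mu\|\lesssim\|\mu\| . \tag{8}$$

Second, let W be convolution with V or with one of its first derivatives. Then

$$|(\mu',W\mu)|\lesssim\|\mu'\|\,\|\mu\|,\qquad |(\mu',[\chi,W]\mu)|\lesssim\kappa\|\mu'\|\int w(y)\|\chi_y\mu\|\,dy . \tag{9}$$

The first bound is immediate from (7). For the second, we separate variables in the standard way of Coifman and Meyer:

$$\theta(k/\kappa)\big[\hat W(q-k)-\hat W(q)\big]=\int_{\mathbb R^d}A_y(q)e^{-ik\cdot y}dy .$$

Integrating by parts d+1 times and using (7) gives |A_y(q)| ≲ κw(y)ν(q). The Fourier coefficient of [χ,W]μ at q is

$$\frac1\Omega\sum_k\hat\chi(k)\big[\hat W(q-k)-\hat W(q)\big]\hat\mu(q-k)=\int A_y(q)\,\widehat{\chi_y\mu}(q)\,dy .$$

Cauchy–Schwarz now proves (9).

Third, V̂ is bounded below on the unit ball, so

$$n(\chi_y^2)=\rho\int\chi^2+(\chi_y,\chi_y\delta n)\le C\rho\kappa^{-d}+C\kappa^{-d/2}Q(\chi_y\delta n)^{1/2}. \tag{10}$$

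The total variation of χδn is at most n(χ) + ρ∫χ. By (6) and (10), for every y,

$$\rho^{-2}\langle B(\chi_y\delta n)\rangle_\Phi\le C\kappa^{-2d}+C\rho^{-2}\kappa^{-d}h(\Phi),\qquad \langle\|\chi_y\delta n\|^2\rangle_\Phi\le Ch(\Phi). \tag{11}$$

The next inequality is the central step. It plays the role of the volume-independent form bounds of constructive field theory [17].

**Lemma 2.** *Every normalized Φ ∈ H¹(𝕋^N) satisfies*

$$h(\Phi)\le C\kappa^{-2d}\langle K+\rho\rangle_\Phi . \tag{12}$$

*In the ground state,*

$$h(\Psi)\lesssim\kappa^{-2d}\rho^{1/2},\qquad \langle\|\delta n\|^2\rangle_\Psi\lesssim\Omega\kappa^{-d}\rho^{1/2}. \tag{13}$$

*Proof.* Let p = κχ², which is at most 1/2 for large ρ. Let g = (1−p)^{1/2} and φ = χ/(∫χ²)^{1/2}. Let e be the normalized constant function, and define s ∈ (0,1) by s/(1−s) = Ω^{-1}∫p. On one-particle observables set

$$\Gamma(O)=(1-s)\big[\,gOg+\langle e|O|e\rangle\,p\,\big]+s\langle\varphi|O|\varphi\rangle .$$

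This map is unital and completely positive, so it defines a quantum channel. With probability s the particle is placed in φ. Otherwise it is moved to the uniform state with probability p(r). We apply the channel independently to all particles of Φ. The resulting density matrix has energy at least ℰ.

For the kinetic energy, use the identity ∫|∇(gψ)|² = ∫g²|∇ψ|² − ∫(gΔg)|ψ|² and the bound ∫|∇φ|² ≤ κ². They give

$$\Gamma^{\otimes N}(T)\le T-T[p]+n(|g\Delta g|)+Ns\kappa^2 . \tag{14}$$

Here Ns ≤ ρ∫p ≤ Cρκ^{1−d}. By (6), |gΔg| ≤ C(|Δp| + |∇p|²) ≤ Cκ∫wχ_y²dy.

On functions of the positions, the channel replaces each r_j by an independent random point r_j′ with law

$$\lambda_j=(1-s)\big[(1-p(r_j))\delta_{r_j}+p(r_j)/\Omega\big]+s\varphi^2 .$$

The choice of s ensures that Nsφ² = (1−s)ρp. It follows that Σ_jλ_j − ρ equals (1−s)(1−p)δn minus its spatial mean. By independence,

$$\Gamma^{\otimes N}\big(Q(\delta n)\big)=Q\Big(\sum_j\lambda_j-\rho\Big)+\sum_j\mathbb E\,Q(\delta_{r_j'}-\lambda_j).$$

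Each term of the last sum is at most 𝔼Q(δ_{r_j′} − δ_{r_j}) ≤ 2V_L(0)[p(r_j) + s]. Therefore

$$\Gamma^{\otimes N}\big(Q(\delta n)\big)\le Q\big((1-p)\delta n\big)+C\,[\,n(p)+Ns\,]. \tag{15}$$

Expanding the square gives

$$Q(\delta n)-Q\big((1-p)\delta n\big)=2\kappa Q(\chi\delta n)+\kappa(\chi\delta n,[\chi,V]\delta n)-\kappa^2Q(\chi^2\delta n).$$

By (8), (9) and (11), the expectations of the last two terms are ≲ κ²h(Φ) in absolute value.

Now add (14) and (15), use (10), and divide by κ. Since the new energy is at least ℰ,

$$\langle T[\chi^2]+2Q(\chi\delta n)\rangle_\Phi\le\kappa^{-1}\langle K\rangle_\Phi+C\rho\kappa^{-d}+C\kappa^{-d/2}h(\Phi)^{1/2}+C_\varepsilon\rho^\varepsilon\kappa\,h(\Phi).$$

The same inequality holds for every translate χ_y. Take the supremum over y and choose ε < η. The last two terms can then be absorbed into h(Φ), at the cost of Cκ^{−d}. This proves (12).

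In the ground state, translation invariance gives ⟨T[χ_y²]⟩ ≤ Cκ^{−d}ℰ/Ω. Parseval's identity gives

$$\int_{\mathbb T}\|\chi_y\mu\|^2dy=\frac1{\Omega^2}\sum_{q,k}\nu(q+k)|\hat\chi(k)|^2|\hat\mu(q)|^2, \tag{16}$$

and the same identity holds separately for 2Q and B. By (7), V̂(q+k) ≲ V̂(q) + ρ^{−2}b(q+k) for |k| ≤ 1. Hence

$$\langle Q(\chi\delta n)\rangle_\Psi\lesssim\kappa^{-d}\mathcal E/\Omega+\rho^{-2}\langle B(\chi\delta n)\rangle_\Psi .$$

The last term is at most Cκ^{−2d}, by (11) and by (12) applied to Ψ. Lemma 1 now gives the first bound in (13). The second follows from (16), (11) and ν(q) ≲ ν(q+k). ∎

*Proof of the theorem.* The energy bound is Lemma 1.

For (3) we use Puff's third-moment sum rule [18], long employed to bound excitation energies in helium [19]. With p_1 = −i∇_1, it reads

$$m_3=k^6+12k^2\langle(k\cdot p_1)^2\rangle+\frac2N\sum_{j,l}\big\langle(1-\cos k\cdot r_{jl})\,(k\cdot\nabla)^2V_L(r_{jl})\big\rangle ,$$

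where r_{jl} = r_j − r_l. Expand V_L in its Fourier series and separate the term containing |ρ_0|² = N². This yields

$$\frac{m_3}{m_1}-E_k^2=12\langle(k\cdot p_1)^2\rangle+\frac2{\Omega k^2}\sum_{q\ne0}S(q)\Big[(k\cdot(q+k))^2\hat V(q+k)-(k\cdot q)^2\hat V(q)\Big].$$

The first term is at most Cℰ/N. By (7), the second is ≲ ⟨‖δn‖²⟩_Ψ/N. Lemma 1 and (13) prove (3), because η is arbitrary.

We turn to the line shape. For a trigonometric polynomial f of mean zero, commuting twice with H gives the exact equation

$$K^2n(f)\Psi=n(E^2f)\Psi+R(f)\Psi . \tag{17}$$

Here E²f has Fourier coefficients E_k²f̂(k), and

$$R(f)=4\sum_j\sum_{a,b}\partial_{j,a}\,(\partial_a\partial_bf)(r_j)\,\partial_{j,b}+2\int\nabla f\cdot(\nabla V_L*\delta n)\,d(\delta n).$$

To check this, take f = e^{ik·r}. The first commutator is Σ_j e^{ik·r_j}(k² + 2k·p_j). Its commutator with T is Σ_j e^{ik·r_j}(k² + 2k·p_j)², which is k⁴ρ_k plus the first term of R. Its commutator with Q is 2∫∇f·(∇V_L∗δn)dn. Splitting n = ρ + δn gives 2ρk²V̂(k)ρ_k plus the second term of R.

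Fix k_0 ∈ 𝒮 and choose f = e^{ik_0·r}χ³, which has mean zero for large ρ. The second derivatives of f are bounded by Cχ. By (6) and Cauchy–Schwarz, the first term of R(f) has matrix element at most Ch(Φ)^{1/2}h(Ψ)^{1/2} between Φ and Ψ.

For the second term, write ∂_af = g_aχ², where g_a = e^{ik_0·r}(ik_{0,a}χ + 3∂_aχ). Let W_a be convolution with ∂_aV. The term equals

$$2\sum_a\big(\bar g_a\chi\delta n,\ W_a\chi\delta n+[\chi,W_a]\delta n\big).$$

By (8) and (9), its absolute value is

$$\lesssim\|\chi\delta n\|\Big(\|\chi\delta n\|+\int w(y)\|\chi_y\delta n\|\,dy\Big).$$

Apply Cauchy–Schwarz with one factor on Φ and the other on Ψ. Then (11) and Lemma 2 give

$$|\langle\Phi,R(f)\Psi\rangle|^2\lesssim h(\Phi)h(\Psi)\lesssim\kappa^{-4d}\rho^{1/2}\langle K+\rho\rangle_\Phi .$$

Taking Φ proportional to (K+ρ)^{-1}R(f)Ψ, we obtain

$$\big\langle R(f)\Psi,(K+\rho)^{-1}R(f)\Psi\big\rangle\lesssim\kappa^{-4d}\rho^{1/2}. \tag{18}$$

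By (17), R(f)Ψ = Ω^{-1}Σ_k f̂(k)(K² − E_k²)ρ_kΨ. The summands have different total momenta. The left side of (18) therefore equals

$$\frac\rho\Omega\sum_k|\hat f(k)|^2I_k,\qquad I_k=\int\frac{(\omega^2-E_k^2)^2}{\omega+\rho}\,S(k,\omega)\,d\omega .$$

The weight χ³ is even and nonnegative. Its integral is comparable to κ^{−d}, and its second moment is at most Cκ^{−d−2}. Hence f̂(k) ≥ cκ^{−d} for |k − k_0| ≤ cκ. We can cover 𝒮 by Cκ^{−d} such balls centered in 𝒮, and 𝒮 contains at least cΩ points. It follows that ⟦I_k⟧ ≲ κ^{−3d}ρ^{−1/2}. Since η is arbitrary, ⟦I_k⟧ ≲ ρ^{−1/2}.

On 𝒮 the frequency E_k is comparable to ρ^{1/2}, so ω + ρ ≤ Cρ^{1/2}(ω + E_k). Thus

$$Y_k:=\int(\omega-E_k)^2(\omega+E_k)S(k,\omega)\,d\omega\quad\text{satisfies}\quad[\![Y_k]\!]\lesssim1 . \tag{19}$$

Hölder's inequality gives m_1³ ≤ m_0²m_3. Together with (3), this shows that ω̄_k ≤ Cρ^{1/2} and S(k) ≥ cρ^{−1/2} for every k ∈ 𝒮. Therefore γ_k² ≤ Y_k/(E_kS(k)) ≤ CY_k, which is the first bound in (4).

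The second bound follows from (3), (19) and the identity

$$2E_k^3\Big(S(k)-\frac{k^2}{E_k}\Big)=\int(\omega-E_k)^2(\omega+2E_k)S(k,\omega)\,d\omega-(m_3-E_k^2m_1).$$

The third follows from |ω̄_k − E_k| = ω̄_k|E_kS(k)/k² − 1|. Multiplying it by (ω̄_k + E_k)/(2ρk²) ≤ Cρ^{−1/2} gives (5). ∎

The theorem justifies the Feynman approximation without relying on instrumental broadening. By Chebyshev's inequality, the fraction of spectral weight farther than ρ^δ from E_k is on average ≲ ρ^{−2δ}. The momentum average can also be made narrow. All averaged quantities are nonnegative, so restricting to a fraction ρ^{−β} of 𝒮 costs at most a factor ρ^β. The inversion (5) therefore converges for every β < 1.

The fading of correlations follows from Lemma 1. Define the pair distribution g_2 by ⟨Σ_{i≠j}F_L(r_{ij})⟩ = Nρ∫F_L g_2, where F_L is the periodization of an even Schwartz function F. If |F̂| ≤ CV̂, then

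$$\Big|\rho\int_{\mathbb T}F_L\,(g_2-1)+F_L(0)\Big|=\Big|\frac1\Omega\sum_{q\neq0}\hat F(q)S(q)\Big|\le\frac{C\mathcal E}{N}\lesssim\rho^{-1/2}.$$

Tested against such functions, g_2 − 1 is O(1/ρ). This agrees with the reentrant high-density fluid seen in simulations of Gaussian-core bosons [20].

A sign condition on V̂ is necessary, for the reason familiar from classical cluster crystals [21]. Let V be bounded and rapidly decaying, with V̂(k) < 0 at an allowed momentum k ≠ 0. Consider the product state with one-particle density (1 + cos k·r)/Ω. Its kinetic energy per particle is k²/4, and its potential energy per particle is (N−1)[V̂(0) + V̂(k)/2]/2Ω. The variational principle gives

$$\int_{\mathbb T}V_L\,(g_2-1)\le\tfrac12\hat V(k)+\frac{k^2}{2\rho}+O(N^{-1}).$$

In that case correlations persist as ρ → ∞. This applies to the step-well model of Ref. [4], whose transform changes sign.

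The theorem is asymptotic, so it does not assess the fits of Ref. [4] to the ⁸⁵Rb data, where the gas parameter is below 10^{−2}. We do not claim that its exponents are optimal. It also does not exclude low-lying states that carry little Bragg weight.

In summary, the uniform limit is asymptotically exact for the density response of a Bose gas with a fixed potential satisfying (2), uniformly in the volume. The mean line shift agrees with the bare-potential formula with a vanishing absolute error, although the shift itself diverges. The relative width of the line is O(ρ^{−1/2+ε}).

---

[1] S. B. Papp et al., Phys. Rev. Lett. **101**, 135301 (2008).

[2] R. Lopes et al., Phys. Rev. Lett. **118**, 210401 (2017).

[3] J. Hofmann and W. Zwerger, Phys. Rev. X **7**, 011022 (2017).

[4] R. Sarjonen, M. Saarela and F. Mazzanti, arXiv:0912.3336.

[5] E. Feenberg, *Theory of Quantum Fluids* (Academic Press, 1969).

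[6] R. Seiringer, Commun. Math. Phys. **306**, 565 (2011).

[7] C. Boccato, C. Brennecke, S. Cenatiempo and B. Schlein, Acta Math. **222**, 219 (2019).

[8] J. Dereziński and M. Napiórkowski, Ann. Henri Poincaré **15**, 2409 (2014).

[9] A. Giuliani and R. Seiringer, J. Stat. Phys. **135**, 915 (2009).

[10] S. Fournais and J. P. Solovej, Ann. Math. **192**, 893 (2020).

[11] OpenAI, *Ground-state condensation in the dilute hard-sphere gas*, and *Quantum Depletion and Momentum Distribution in the Dilute Hard-Sphere Bose Gas*, preprints, github.com/openai/math (2026).

[12] J. Dereziński and L. Pettinari, arXiv:2610.27810.

[13] E. H. Lieb, Phys. Rev. **130**, 2518 (1963).

[14] N. Mokrzański and B. Pałuba, arXiv:2401.14809.

[15] F. J. Dyson, Phys. Rev. **106**, 20 (1957).

[16] H. P. Rosenthal, Israel J. Math. **8**, 273 (1970). For independent centered X_j and integer l ≥ 1, 𝔼(ΣX_j)^{2l} ≤ C_l[(Σ𝔼X_j²)^l + Σ𝔼X_j^{2l}].

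[17] J. Glimm and A. Jaffe, J. Math. Phys. **13**, 1568 (1972).

[18] R. D. Puff, Phys. Rev. **137**, A406 (1965).

[19] S. Stringari, arXiv:cond-mat/9311024; J. Boronat et al., arXiv:cond-mat/9503129.

[20] P. Kroiss, M. Boninsegni and L. Pollet, arXiv:1603.07270.

[21] C. N. Likos, A. Lang, M. Watzlawek and H. Löwen, Phys. Rev. E **63**, 031206 (2001).
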